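# A short proof of polynomial effective density in quotients of SL₂(ℚₚ) × SL₂(ℚₚ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zuo Lin's effective density theorem for orbits of the upper triangular subgroup in arithmetic quotients of $\mathrm{SL}_2(\mathbb Q_p)\times\mathrm{SL}_2(\mathbb Q_p)$. It uses no Margulis function, no Fourier decoupling and no sum-product theorem. They are replaced by one elementary entropy estimate for quadratic polynomials.

## 1. Introduction

Let $p$ be an odd prime and $G=\mathrm{SL}_2(\mathbb Q_p)\times\mathrm{SL}_2(\mathbb Q_p)$. Let $H$ be the diagonal copy of $\mathrm{SL}_2(\mathbb Q_p)$, and let $P\subset H$ be its upper triangular subgroup. With $\|\cdot\|$ the maximum norm on matrix entries, put
$$P_t=\{g\in P:\|g-1\|\le p^t\},\qquad K[t]=\{g\in G:\|g-1\|\le p^{-\lfloor t\rfloor}\},\qquad K=K[0].$$
For $t\ge0$, the $K[t]$ are the principal congruence subgroups of $K=\mathrm{SL}_2(\mathbb Z_p)^2$.

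Let $\Gamma\subset G$ be an arithmetic lattice. It may be reducible, and it need not be a congruence lattice. Put $X=G/\Gamma$. Volumes of periodic $H$-orbits refer to the Haar measure giving $H\cap K$ mass one.

**Theorem 1.** *There is $C=C(p,\Gamma)\ge1$ such that, for all integers $k,T\ge1$ and all $x_0\in X$, at least one of the following holds.*

1. *$P_{T+Ck}\,x_0$ meets $K[k]x$ for every $x\in X$.*
2. *There is $x'\in K[2T]x_0$ such that $Hx'$ is periodic and $\operatorname{vol}(Hx')\le p^{Ck}$.*

**Corollary** (Lin [Li, Theorem 1.1], for $p>3$). *There are $\kappa_0,A_0,C_0>0$, depending only on $p$ and $\Gamma$, such that for all $0<\delta<1/2$, $N\ge1$ and $x_0\in X$, at least one of the following holds.*

1. *$P_{A_0N}\,x_0$ meets $K[\kappa_0\delta N-C_0]x$ for every $x\in X$.*
2. *There is $x'\in K[N-C_0]x_0$ such that $Hx'$ is periodic and $\operatorname{vol}(Hx')\le p^{\delta N}$.*

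*Proof.* Take $\kappa_0=1/C$ and $A_0=2$. If $\delta N\ge C$, apply Theorem 1 with $k=\lfloor\delta N/C\rfloor$ and $T=\lceil N/2\rceil$. If $\delta N<C$, then (1) is trivial for a large fixed $C_0$, because $X$ is compact. ∎

### Previous proofs

Lin follows the method of Lindenstrauss and Mohammadi [LM] for real groups. It has four stages: a closing lemma, a dimension bootstrap with Margulis functions, a restricted projection theorem, and a mixing argument of Venkatesh [Ve]. The projection theorem is proved separately by Johnsrude and Lin [JL], using $p$-adic decoupling for the moment curve.

Lindenstrauss, Mohammadi and Yang [LMY] have since sketched a proof of effective equidistribution in general $S$-arithmetic products of $\mathrm{SL}_2$ factors. They use Margulis functions and a Bourgain-type projection theorem, which rests on the Balog–Szemerédi–Gowers theorem and a sum-product estimate. The related multislicing method of Bénard and He [BH], for real groups, also builds on Bourgain's projection theorem. We do not prove equidistribution here.

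### What is new

The contribution is the proof. We use mixing at the start of the argument rather than at the end.

Suppose an orbit misses a ball. Mixing shows that all the relevant projections of its transversals are thin at every scale. Under this extra hypothesis, the required projection estimate follows from Cauchy–Schwarz and the basic inequalities for Shannon entropy (§2). A volume comparison then shows that the set of points avoiding the ball has almost zero dimension transverse to $H$ (§3). Pigeonholing and an arithmetic argument produce the periodic orbit (§§4–5).

Several ingredients are borrowed, and all of these are proved below. Lemma 3 is an entropy form of the classical $L^2$ argument for lines [Co]. Lemma 4 is Venkatesh's argument, combined with Margulis's thickening trick. Submodularity and the comparison of balls with their dynamical images appear in [BH], and the use of entropy is in the spirit of [MT]. Section 4 follows the pattern of the closing and isolation lemmas in [EMV, LM].

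### Standard inputs

We use two standard facts. Implied constants depend only on $p$, $\Gamma$ and any subscripts.

**Arithmetic lattices** (see [PR, Vi]). Every arithmetic lattice in $G$ arises as follows. Let $\mathbb E$ be either a totally real number field with two distinct embeddings $\sigma_1,\sigma_2$ into $\mathbb Q_p$, or a product of two totally real number fields with one such embedding each. Let $\mathbb B$ be a totally definite quaternion algebra over $\mathbb E$, split at $\sigma_1$ and $\sigma_2$. The splittings embed $\mathbb B$ in $M=M_2(\mathbb Q_p)^2$. Then $\Gamma$ is commensurable with the norm-one group $\mathcal O^1$ of an order $\mathcal O\subset\mathbb B$ over the ring of $\{\sigma_1,\sigma_2\}$-integers of $\mathbb E$. The space $X$ is compact.

Both alternatives of Theorem 1 descend from a finite cover of $X$. So we assume that **$\Gamma\subset\mathcal O^1$ and $\Gamma$ is torsion-free**. Compact subgroups of $G$ then act freely on $X$. Let $\mu$ be the invariant probability measure on $X$, so that $\mu(K[j]y)\asymp p^{-6j}$.

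**Mixing.** There is $0<\kappa\le1$ such that, for $j\ge1$, all $K[j]$-invariant sets $E,E'\subset X$ and all $h\in H$,
$$|\mu(hE\cap E')-\mu(E)\mu(E')|\le p^{O(j)}\|h\|^{-\kappa}.\tag{1}$$

We recall why no congruence assumption is needed. A unitary representation of $\mathrm{SL}_2(\mathbb Q_p)$ is *strongly $L^e$* if the matrix coefficients of a dense subspace lie in $L^e$. By [CHH], unit vectors fixed by the congruence subgroup of level $p^j$ then have matrix coefficients $O_e(p^{3j}\|h\|^{-\kappa})$, with $\kappa=\kappa(e)>0$. Every nontrivial irreducible unitary representation is strongly $L^e$ for some finite $e$. Those without an $\mathrm{SL}_2(\mathbb Z_p)$-fixed vector are tempered, hence strongly $L^3$ (see [GGP, Chapter 2]).

Now $L^2_0(X)$ is a Hilbert sum of nontrivial irreducibles $\pi_1\boxtimes\pi_2$. The restriction of a summand to $H$ is strongly $L^e$ as soon as one factor is. Only finitely many summands have a $K$-fixed vector, since $K\backslash X$ is finite. So one exponent $e$ works for all summands, which gives (1).

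## 2. An entropy estimate for quadratic polynomials

Call $S\subset\mathbb Z/p^L$ **$(m,\theta)$-thin** if, for every $0\le j\le L-m$, it meets at most $\theta p^m$ residue classes mod $p^{j+m}$ inside each residue class mod $p^j$. For a set $\mathcal F$ of polynomials, write $\mathcal F(r)=\{f(r):f\in\mathcal F\}$.

**Proposition 2.** *Let $q,m\ge1$ be integers, $L=q^3m$ and $\theta=p^{-2}q^{-6}$. Let $\mathcal F$ be a set of polynomials of degree at most two over $\mathbb Z/p^L$. If $\mathcal F(r)$ is $(m,\theta)$-thin for every $r\in\mathbb Z_p$, then*
$$\int_{\mathbb Z_p}|\mathcal F(r)|\,dr\ \ge\ p^{-17L/q}\,|\mathcal F|.$$

We write $\mathbf H$ and $\mathbf I$ for Shannon entropy and mutual information, in base $p$. We begin with lines.

**Lemma 3.** *Let $(\alpha,\beta)$ be a random element of $(\mathbb Z/p^m)^2$. Suppose that $\alpha+s\beta$ takes at most $\theta p^m$ values for each $s\in\mathbb Z_p$. Then*
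$$\int_{\mathbb Z_p}\mathbf H(\beta\bmod p\mid\alpha+s\beta)\,ds\le p\sqrt\theta.$$

*Proof.* By Jensen's inequality, a probability vector $(\nu_i)$ has entropy at most
$$2\log_p\sum_i\sqrt{\nu_i}=\log_p\Big(1+\sum_{i\ne j}\sqrt{\nu_i\nu_j}\Big)\le\sum_{i\ne j}\sqrt{\nu_i\nu_j}.$$
Let $\nu_s(z,i)$ be the probability that $\alpha+s\beta=z$ and $\beta\equiv i\pmod p$. For each $s$, at most $p^2\theta p^m$ of the products $\nu_s(z,i)\nu_s(z,j)$ are nonzero. By Cauchy–Schwarz, the integral in the lemma is at most
$$\int\sum_{z,\ i\ne j}\sqrt{\nu_s(z,i)\nu_s(z,j)}\,ds\le\Big(p^2\theta p^m\int\sum_{z,\ i\ne j}\nu_s(z,i)\nu_s(z,j)\,ds\Big)^{1/2}.$$
The last integral is the probability that two independent copies of the line $\alpha+s\beta$ have different slopes mod $p$ and agree at a random $s$. Two such lines agree for exactly one $s$ mod $p^m$. So this probability is at most $p^{-m}$. ∎

*Proof of Proposition 2.* Assume $\mathcal F\ne\emptyset$ and lift its elements to polynomials of degree at most two over $\mathbb Z_p$. Choose $f\in\mathcal F$ uniformly. For $r\in\mathbb Z_p$ and integers $a,b,c\ge0$, consider the random variables
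$$A_a=f(r)\bmod p^a,\qquad B_b=f'(r)\bmod p^b,\qquad C_c=f''\bmod p^c.$$
Write $\mathbf h(\cdot)$ and $\mathbf h(\cdot\mid\cdot)$ for their entropies at fixed $r$, averaged over $r\in\mathbb Z_p$. Taylor's formula, applied to the difference of two polynomials, gives the following.

> $(*)$ If $d\ge\max(a-b,\ b-c,\ 0)$, the partition of $\mathcal F$ defined by $(A_a,B_b,C_c)$ depends only on $r$ mod $p^d$.

In Steps 1 and 2, assume that $0\le c\le a\le L$ and $a+c=2b$.

**Step 1: thinness determines the slope.** We claim that
$$\mathbf h(B_b\mid A_a,C_c)\le2m.\tag{2}$$

Let $0\le j\le b-m$ and $d=a-m-j$. Then $d\ge0$, $c+2d\ge a$ and $c+d\ge j+1$. By $(*)$, the partition defined by $(A_{a-m},B_j,C_c)$ is constant as $r$ ranges over a coset $r_0+p^d\mathbb Z_p$.

Fix a cell of this partition and an element $f_0$ of the cell. For $f$ in the cell, put $g=f-f_0$ and write $g(r_0)=p^{a-m}\alpha$ and $g'(r_0)=p^j\beta$. At $r=r_0+p^ds$ we have
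$$g(r)\equiv p^{a-m}(\alpha+s\beta)\pmod{p^a},\qquad g'(r)\equiv p^j\beta\pmod{p^{j+1}}.$$
By thinness, $\alpha+s\beta$ takes at most $\theta p^m$ values mod $p^m$. Apply Lemma 3 and average over cells and cosets:
$$\mathbf h(B_{j+1}\mid A_a,B_j,C_c)\le p\sqrt\theta=m/L.$$
Summing over $j$ gives at most $m$. Fewer than $m$ digits of $B_b$ remain, each with entropy at most $1$. The chain rule gives (2).

**Step 2: two slopes determine the second derivative.** For $\ell\ge0$, we claim that
$$\mathbf h(C_{c+\ell}\mid A_a,C_c)\le2\,\mathbf h(B_{b+\ell}\mid A_a,C_c).\tag{3}$$

Put $d=a-b=b-c$. By $(*)$, the triple $W=(A_a,B_b,C_c)$ defines the same partition at $r$ and at $r+p^d$. Since $f'(r+p^d)-f'(r)=p^df''$, the values of $B_{b+\ell}$ at these two points determine $C_{c+\ell}$. Averaging over $r$ gives $\mathbf h(C_{c+\ell}\mid W)\le2\,\mathbf h(B_{b+\ell}\mid W)$. The left side of (3) is therefore at most
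$$\mathbf h(B_b\mid A_a,C_c)+2\,\mathbf h(B_{b+\ell}\mid W),$$
and (3) follows from the chain rule.

**Step 3: telescoping.** Any three random variables with finite ranges satisfy the well-known inequality
$$\mathbf H(B)\le\mathbf H(B\mid A)+\mathbf H(B\mid C)+\mathbf I(A;C).\tag{4}$$
Indeed, $\mathbf I(A;B)\le\mathbf I(A;B,C)\le\mathbf I(A;C)+\mathbf H(B\mid C)$.

Put $\ell=qm$, so that $L=q^2\ell$. Fix $c$ with $0\le c\le L-2(q+1)\ell$, and set
$$\varphi(a)=\mathbf h(C_{c+2\ell}\mid A_a,C_c)\in[0,2\ell].$$
Let $a\in\{c+2\ell,c+4\ell,\dots,c+2q\ell\}$ and $b=(a+c)/2$. Apply (4) to $A_{a+2\ell}$, $B_{b+\ell}$, $C_{c+2\ell}$, conditionally on $(A_a,C_c)$, and average over $r$.

The first two terms on the right are at most $2m$ each, by (2) for the pairs $(a+2\ell,c)$ and $(a,c+2\ell)$. The third equals $\varphi(a)-\varphi(a+2\ell)$. With (3), this gives
$$\mathbf h(C_{c+\ell}\mid A_L,C_c)\le\mathbf h(C_{c+\ell}\mid A_a,C_c)\le8m+2\big(\varphi(a)-\varphi(a+2\ell)\big).$$
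Average over the $q$ values of $a$. The differences telescope, so
$$\mathbf h(C_{c+\ell}\mid A_L,C_c)\le8m+4\ell/q=12m.$$

Now sum over $c=0,\ell,\dots,L-\ell$. At most $2q+1$ of these values were excluded above, and for them we use the trivial bound $\ell$. We obtain
$$\mathbf h(C_L\mid A_L)\le12q^2m+(2q+1)qm\le15q^2m.$$
Also $\mathbf h(B_L\mid A_L,C_L)\le2m$ by (2). Since $p$ is odd, $(A_L,B_L,C_L)$ determines $f$. Hence, using Jensen's inequality,
$$\log_p|\mathcal F|\le\mathbf h(A_L)+17q^2m\le\log_p\int|\mathcal F(r)|\,dr+17L/q.\qquad∎$$

## 3. The points that avoid a ball

Let $R=\mathrm{SL}_2(\mathbb Q_p)\times\{1\}$, a normal complement to $H$ in $G$. Put $R[n]=R\cap K[n]$ and $H[n]=H\cap K[n]$. Define
$$a_i=\begin{pmatrix}p^{-i}&0\\0&p^i\end{pmatrix}\in H,\qquad u_r=\begin{pmatrix}1&r\\0&1\end{pmatrix}\in H,\qquad v_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}\in R.$$
Let $K^-[n]$ be the lower triangular subgroup of $K[n]$. For $i\ge0$ we have $a_iK^-[n]a_{-i}\subset K[n]$.

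Fix a ball $E=K[k]x$ with $k\ge1$. All constants below are independent of $k$ and $x$. Define the decreasing family of sets
$$\Omega_t=\{y\in X:\ a_iu_ry\notin E\ \text{ for all }0\le i\le t\text{ and }r\in\mathbb Z_p\}.$$
They have three properties.

- **(a)** $u_r\Omega_t=\Omega_t$ for $r\in\mathbb Z_p$, and $a_i\Omega_{t+i}\subset\Omega_t$ for $i\ge0$. For the inclusion, use $u_ra_i=a_iu_{p^{2i}r}$.
- **(b)** $\Omega_t$ is $K[k+2t]$-invariant, since for $i\le t$ the element $a_iu_r$ conjugates this group into $K[k]$.
- **(c)** $\Omega_t$ is $H[k]$-invariant, since for $h\in H[k]$ we can write $u_rh=bu_{r'}$ with $b\in K^-[k]$ and $r'\in\mathbb Z_p$.

**Lemma 4.** *For every $\theta>0$ there is a positive integer $l=O_\theta(k)$ such that, for every $z\in X$, the set $\{s\in\mathbb Z_p:v_sz\in\Omega_l\}$ has measure at most $\theta$.*

*Proof.* The function $y\mapsto\int_{\mathbb Z_p}1_E(a_tu_ry)\,dr$ has mean $\mu(E)\asymp p^{-6k}$ and vanishes on $\Omega_t$. Its variance is
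$$\int_{\mathbb Z_p}\big(\mu(u_{p^{-2t}r}E\cap E)-\mu(E)^2\big)\,dr\le p^{-t}+p^{O(k)-\kappa t},$$
where we used (1) for $|r|>p^{-t}$. By Chebyshev's inequality, we can choose $t=O_\theta(k)$ with $\mu(\Omega_t)\le\theta/2$.

Put $j=k+2t$ and $U_0=\{u_rv_s:r,s\in\mathbb Z_p\}$. The compact open group $J=K[j]U_0$ equals $K^-[j]U_0$. Its Haar probability measure is the image of the product of those of $K^-[j]$ and $U_0$.

If $v_sz\in\Omega_{t+i}$, then (a) and (b) give $a_ibu_rv_sz\in\Omega_t$ for all $b\in K^-[j]$ and $r\in\mathbb Z_p$. By (1), the set of such $s\in\mathbb Z_p$ therefore has measure at most
$$\frac{\mu(a_iJz\cap\Omega_t)}{\mu(Jz)}\le\frac\theta2+p^{O(j)-\kappa i}.$$
Choose $i=O_\theta(k)$ making this at most $\theta$, and take $l=t+i$. ∎

We next attach polynomials to small elements of $R$. Let $n_0\ge L\ge1$. The map $\rho=1+p^{n_0}w\mapsto w\bmod p^L$ identifies $R[n_0]/R[n_0+L]$ with $\mathfrak{sl}_2(\mathbb Z/p^L)$. Put
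$$f_\rho(r)=(u_rwu_{-r})_{12}=w_{12}-2w_{11}r-w_{21}r^2\pmod{p^L}.\tag{5}$$
Since $p$ is odd, $\rho\mapsto f_\rho$ identifies $R[n_0]/R[n_0+L]$ with the additive group of polynomials of degree at most two over $\mathbb Z/p^L$.

**Proposition 5.** *For every $\eta>0$ there is $C_\eta$ such that, for all integers $n\ge C_\eta k$, the set $\Omega_n$ meets at most $p^{\eta n}$ orbits of the group $R[n]H[k]$.*

*Proof.* Fix an even integer $q\ge68/\eta$ and put $\theta=p^{-2}q^{-6}$. Take $l$ from Lemma 4 applied with $\theta/p$. Set $m=k+2l$ and $L=q^3m$. Then $4\mid L$ and $L=O_\eta(k)$.

Define $e(n)=p^{3n}\mu(R[n]\Omega_n)$. We will prove
$$e(n)\le p^{17L/q}\,e(n-L/2)\qquad\text{for }n\ge2L.\tag{6}$$
This suffices. Since $e(n)\le p^{6L}$ for $n<2L$, iteration gives $e(n)\le p^{6L+\eta n/2}$ for all $n$. By (c), the orbits to be counted have union $R[n]\Omega_n$, and each has measure $\asymp p^{-3n-3k}$. Their number is thus at most $p^{O_\eta(k)+\eta n/2}$.

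To prove (6), put $n_0=n-L\ge L$ and
$$\mathcal F_y=\{f_\rho:\ \rho\in R[n_0],\ \rho y\in\Omega_n\}\qquad(y\in X).$$
By (a), $\mathcal F_y(r)=\mathcal F_{u_ry}(0)$ for $r\in\mathbb Z_p$.

**Thinness.** We show that every $\mathcal F_y(0)$, and hence every $\mathcal F_y(r)$, is $(m,\theta)$-thin. Fix $0\le j\le L-m$ and $c\in\mathbb Z_p$. Write $n_0+j=2i+\epsilon$ with $\epsilon\in\{0,1\}$, and put $z=a_iv_{p^{n_0}c}\,y$.

Suppose that $\rho\in R[n_0]$, $\rho y\in\Omega_n$ and $f_\rho(0)\equiv c\pmod{p^j}$. Gaussian elimination gives $\rho=b\,v_{\rho_{12}/\rho_{11}}$ with $b\in K^-[n_0]$. Since $\rho_{11}\equiv1\pmod{p^L}$, there is $s\in\mathbb Z_p$ with
$$\rho_{12}/\rho_{11}=p^{n_0}(c+p^js),\qquad f_\rho(0)\equiv c+p^js\pmod{p^L}.$$
As $n-i\ge n/2\ge l$, property (a) gives
$$(a_iba_{-i})\,v_{p^\epsilon s}\,z=a_i\rho y\in\Omega_l.$$
Here $a_iba_{-i}\in K[m]$, so $v_{p^\epsilon s}z\in\Omega_l$ by (b).

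The set of $s\in\mathbb Z_p$ with $v_{p^\epsilon s}z\in\Omega_l$ has measure at most $\theta$, by Lemma 4. By (b), it is a union of classes mod $p^m$. So there are at most $\theta p^m$ possibilities for $f_\rho(0)$ mod $p^{j+m}$, as required.

**Volume comparison.** Let $Q=a_{-L/4}\,R[n-L/2]\,a_{L/4}$. This is a subgroup of $R[n_0]$. Its index is $p^{3L/2}$, since conjugation preserves Haar measure. Its upper right entries are divisible by $p^n$, so $f_\rho(0)$ is constant on each coset of $Q$.

Consequently, the set $\{\rho\in R[n_0]:\rho y\in Q\Omega_n\}$ contains at least $|\mathcal F_y(0)|$ cosets of $Q$. Likewise, $\{\rho\in R[n_0]:\rho y\in R[n]\Omega_n\}$ consists of exactly $|\mathcal F_y|$ cosets of $R[n]$. Integrating over $y$ gives
$$\mu(Q\Omega_n)\ge p^{-3L/2}\int|\mathcal F_y(0)|\,d\mu(y),\qquad\mu(R[n]\Omega_n)=p^{-3L}\int|\mathcal F_y|\,d\mu(y).$$
By the $u_r$-invariance of $\mu$ and Proposition 2,
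$$\int|\mathcal F_y(0)|\,d\mu(y)=\iint|\mathcal F_y(r)|\,dr\,d\mu(y)\ge p^{-17L/q}\int|\mathcal F_y|\,d\mu(y).$$
Finally, (a) gives $a_{L/4}Q\Omega_n\subset R[n-L/2]\,\Omega_{n-L/2}$. Therefore
$$\mu(R[n-L/2]\,\Omega_{n-L/2})\ge\mu(Q\Omega_n)\ge p^{3L/2-17L/q}\,\mu(R[n]\Omega_n),$$
which is (6). ∎

## 4. Closing and isolation

Write elements of $M$ as $g=(g',g'')$. Let $\Gamma_y$ be the stabilizer of $y\in X$, a conjugate of $\Gamma$. We need two facts about traces.

**(T1)** If $\gamma\in\Gamma_y$ has $\operatorname{tr}\gamma',\operatorname{tr}\gamma''\in\mathbb Z_p$, then $\gamma=1$. Indeed, the powers of $\gamma$ are bounded by Cayley–Hamilton, and $\Gamma_y$ is discrete and torsion-free.

**(T2)** Let $t\ge1$ be an integer. Evaluate a fixed integer polynomial at traces $\operatorname{tr}\gamma_i',\operatorname{tr}\gamma_i''$, where $\gamma_i\in\Gamma_y$ and $\|\gamma_i\|\le p^t$. The result is zero or has $p$-adic absolute value at least $p^{-O(t)}$.

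Indeed, $p^t$ times each trace is an algebraic integer in the fixed number field $\sigma_1(\mathbb E)\sigma_2(\mathbb E)$. Its complex conjugates have modulus at most $2p^t$, because $\mathbb B$ is totally definite. The product formula gives (T2).

Identify $M_2(\mathbb Q_p)$ with $\mathbb Q_p^4$, and define
$$Z_t=\{z\in X:\ \text{there are }e_1,\dots,e_4\in\Gamma_z\cap H\text{ with }0<|\det(e_1',\dots,e_4')|\le p^t\}.$$
This set is $H$-invariant, since conjugation on $M_2(\mathbb Q_p)$ has determinant one.

**Lemma 6 (closing).** *There is a positive integer $C_1$ with the following property. Let $t\ge1$ and $n>C_1t$ be integers. Suppose that $\Gamma_y$ has more than $(2t+1)^2$ elements $\gamma$ with*
$$\|\gamma\|\le p^t,\qquad\|\gamma'-\gamma''\|\le p^{-n}.$$
*Then $y\in R[n-C_1t]\,Z_{4t}$.*

*Proof.* Suppose first that these elements all commute. In each component, the group they generate has a common eigenvector over $\overline{\mathbb Q}_p$. Let $\lambda',\lambda''$ be the corresponding characters. An eigenvalue $\lambda$ of $g\in\mathrm{SL}_2(\mathbb Q_p)$ satisfies $\max(|\lambda|,|\lambda|^{-1})=\max(1,|\operatorname{tr}g|)$. So $(\log_p|\lambda'|,\log_p|\lambda''|)$ is a homomorphism to $\mathbb Z^2$, and it is injective by (T1). It sends our elements into $[-t,t]^2$, which contradicts their number.

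Hence two of them, $\gamma_1$ and $\gamma_2$, do not commute. Put $(e_1,e_2,e_3,e_4)=(1,\gamma_1,\gamma_2,\gamma_1\gamma_2)$. Every product $\gamma$ of at most three of the $e_i$ satisfies $\|\gamma\|\le p^{6t}$ and $\|\gamma'-\gamma''\|\le p^{5t-n}$. If $C_1$ is large, (T2) forces
$$\operatorname{tr}\gamma'=\operatorname{tr}\gamma''\qquad\text{for all such }\gamma.\tag{7}$$

If $\xi,\zeta$ are noncommuting elements of a quaternion division algebra, then $1,\xi,\zeta,\xi\zeta$ is a basis over its centre. So at least one of $(e_i')$ and $(e_i'')$ is a basis of $M_2(\mathbb Q_p)$. By (7), they have the same Gram matrix for the trace form, so both are bases. By (T2),
$$|\det(e_1',\dots,e_4')|^2=|\det(\operatorname{tr}e_i'e_j')|\ge p^{-O(t)}.\tag{8}$$

Let $\phi$ be the linear map with $\phi(e_i')=e_i''$. The structure constants of a basis are determined by the traces of its double and triple products. So (7) shows that $\phi$ is an algebra automorphism. By (8) and Cramer's rule, $\|\phi(w)-w\|\le\varepsilon\|w\|$ for all $w$, where $\varepsilon=p^{C_1t-n}<1$ and $C_1$ is large enough.

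By Skolem–Noether, $\phi(w)=cwc^{-1}$ for some $c\in\mathrm{GL}_2(\mathbb Q_p)$ with $\|c\|=1$. Then $\|cw-wc\|\le\varepsilon$ for each matrix unit $w$, so $c$ is within $\varepsilon$ of a unit scalar. Divide $c$ by this scalar, and then by the square root near $1$ of its determinant, which exists as $p$ is odd. Now $\rho=(c,1)\in R[n-C_1t]$. The elements $\rho e_i\rho^{-1}=(e_i'',e_i'')$ lie in $\Gamma_{\rho y}\cap H$, and they show that $\rho y\in Z_{4t}$. ∎

**Lemma 7 (isolation).** *There is a positive integer $C_2$ such that, for all integers $t\ge1$:*

1. *If $z\in Z_t$, $\rho\in R[2t+C_2]$ and $\rho z\in Z_t$, then $\rho=1$.*
2. *Every $H$-orbit in $Z_t$ is periodic, with volume at most $p^{O(t)}$.*

*Proof.* We may assume $Z_t\ne\emptyset$. Let $\mathbb F=\{\xi\in\mathbb E:\sigma_1\xi=\sigma_2\xi\}$. This is a number field, embedded in $\mathbb Q_p$ by $\sigma=\sigma_1|_{\mathbb F}$.

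Some nontrivial element of $\Gamma$ is conjugate into $H$. Its reduced trace $\tau$ lies in $\mathbb F$, and $|\sigma\tau|>1$ by (T1). So $\tau$ is nonintegral at every place of $\mathbb E$ above $\sigma$. But $\tau$ is integral at all finite places except $\sigma_1$ and $\sigma_2$. These are therefore the only places above $\sigma$, and
$$M=\mathbb B\otimes_{\mathbb F,\sigma}\mathbb Q_p.$$

Fix an $\mathbb F$-basis of $\mathbb B$. The coordinates of elements of $\Gamma$ are uniformly bounded at each place of $\mathbb F$ other than $\sigma$, and integral outside a fixed finite set of places. The same holds for the coordinates of $\omega\otimes\tilde\omega-\tilde\omega\otimes\omega$, whenever $\omega,\tilde\omega\in\bigwedge^4M$ are each a wedge of four elements of $\Gamma$. By the product formula,
$$\omega\otimes\tilde\omega-\tilde\omega\otimes\omega\quad\text{is zero or has norm}\gg1.\tag{9}$$
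Since $X$ is compact, (9) also holds for wedges of elements of $\Gamma_z$, uniformly in $z$.

Let $\omega_0$ be the wedge of the four elements $(w,w)\in M$ with $w$ a matrix unit. Put $j=2t+C_2$, and let $z,\rho$ be as in part 1. Since $\Gamma_z=\rho^{-1}\Gamma_{\rho z}\rho$, we can apply (9) to
$$\omega=\lambda\omega_0,\qquad\tilde\omega=\tilde\lambda\operatorname{Ad}(\rho^{-1})\omega_0,\qquad\text{for some }0<|\lambda|,|\tilde\lambda|\le p^t.$$
The tensor in (9) then has norm at most $p^{2t-j}=p^{-C_2}$, so it vanishes if $C_2$ is large. Thus conjugation by $\rho=(\rho',1)$ preserves the diagonal subalgebra of $M$. Hence $\rho'$ is central. Since $\rho'\equiv1\pmod p$, we get $\rho=1$.

For part 2, note that $K[j]=R[j]H[j]$. By part 1, $Z_t$ meets each $K[j]$-orbit in at most one $H[j]$-orbit. So $Z_t$ is a union of $O(p^{6j})$ orbits of $H[j]$, each of volume at most one. ∎

## 5. Proof of Theorem 1

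Put $D=2C_1+C_2+20$ and $\eta=1/(2D)$. Given $k$, choose a positive integer $t=O(k)$ with
$$Dt\ge C_\eta k\qquad\text{and}\qquad p^{t/2}>(4t+1)^2.$$
Set $n=Dt$, $Z=Z_{8t}$ and $j=16t+C_2$. Then $n-2t-2C_1t\ge j+2$. By Lemma 7, we can fix $C$, independent of $k$, such that $2n\le Ck$ and every $H$-orbit in $Z$ is periodic with volume at most $p^{Ck}$.

Suppose alternative 1 of the theorem fails. Then $P_{T+2n}x_0$ misses some ball $E=K[k]x$. Define $\Omega_n$ using this ball.

**Claim.** $P_Tx_0\subset R[j+2]\,Z$.

Let $y\in P_Tx_0$, so that $P_{2n}y$ misses $E$. Let $r$ range over $p^t$ representatives of $p^{-t}\mathbb Z_p/\mathbb Z_p$. All the points $u_ry$ lie in $\Omega_n$. By Proposition 5, at least $p^{t/2}$ representatives $r_1,r_2,\dots$ give points in a single $R[n]H[k]$-orbit. Write $u_{r_i}y=g_iu_{r_1}y$ with $g_i\in R[n]H[k]$. Then
$$\gamma_i=u_{-r_i}g_iu_{r_1}\in\Gamma_y,\qquad\|\gamma_i\|\le p^{2t},\qquad\|\gamma_i'-\gamma_i''\|\le p^{2t-n}.$$
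The $\gamma_i$ are distinct, because the cosets $u_{-r_i}K$ are distinct. Lemma 6, applied with $(2t,n-2t)$ in place of $(t,n)$, proves the claim.

In particular, $x_0=\rho z$ with $z\in Z$ and $\rho\in R[j+2]$. It remains to show that $\rho\in R[2T]$, for then alternative 2 holds with $x'=z$.

Suppose instead that $\|\rho-1\|=p^{-d}$ with $j+2\le d<2T$. Consider the polynomial (5) with $n_0=d$ and $L=1$. It is nonzero and has degree at most two, so it is nonzero mod $p$ at some $r\in\mathbb Z_p$. For this $r$, the upper right entry of $u_r\rho u_{-r}$ has absolute value $p^{-d}$.

Put $i=\lfloor(d-j)/2\rfloor$, $h=a_iu_r\in P_T$ and $\rho_1=h\rho h^{-1}$. Then $\|\rho_1-1\|=p^{2i-d}$, so
$$\rho_1\in R[j]\setminus R[j+2].$$
By the claim, $\rho_1hz=hx_0=\rho_2z_2$ for some $\rho_2\in R[j+2]$ and $z_2\in Z$. The nontrivial element $\rho_2^{-1}\rho_1$ of $R[j]$ therefore sends $hz\in Z$ to $z_2\in Z$. This contradicts Lemma 7. ∎
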